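\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title{On External Rays and Torhorst's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D40; Secondary 30C35, 54F15}

\begin{document}

\begin{abstract}
Let $K$ be the complement of a simply connected domain $U\subset\Ch$, with $\#K>1$. By a theorem of Torhorst, $K$ is locally connected at no more than two points of the impression of any prime end of $U$. We give a short proof, which consists of one length--area estimate and one application of Janiszewski's theorem. It shows that each wing of the prime end contains at most one such point, and makes no use of the Ursell--Young theorem.
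\end{abstract}

\maketitle

\section*{Historical comment}

Theorem \ref{thm:main} below comes from Marie Torhorst's 1918 dissertation and was published in \cite{torhorst}. It was found again by Sarason \cite{sarason} in the 1960s, and later by Rempe \cite{rempe}. Both deduced it from work of Ursell and Young \cite{ursellyoung}. We have not seen the texts of Torhorst and Sarason. What we say about them is taken from the arXiv version of \cite{rempe}, and it is the proof given there with which we compare ours.

\section{Introduction}

Carath\'eodory's theory of \emph{prime ends} \cite{caratheodory} describes how a Riemann map $\phi:\D\to U$ behaves near the unit circle. If $K=\Ch\setminus U$ is locally connected, then the impression of each prime end is a single point. Local connectivity \emph{at one point}, by which we mean that the point has arbitrarily small connected neighborhoods in $K$, does not prevent that point from lying in a large impression. However, an impression has room for very few points of this kind.

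\begin{thm}[Torhorst's theorem]\label{thm:main}
Suppose that $U\subset\Ch$ is a simply connected domain and that $K=\Ch\setminus U$ has at least two points. For every prime end $p$ of $U$, there are at most two points of the impression $I(p)$ at which $K$ is locally connected.
\end{thm}

\begin{remark}
We also recover the refinement from \cite{rempe}. The impression is the union of two \emph{wings} (see Section \ref{sec:primeends}), and each wing contains at most one point of local connectivity. So if $p$ is \emph{symmetric}, meaning that its wings coincide, then ``two'' can be replaced by ``one''.
\end{remark}

The proof in \cite{rempe} has three stages. Local connectivity is first expressed in terms of curves in $U$. This is used to characterize it by a property called \emph{strong minimality}. Finally, the Ursell--Young theorem, that any two points of a wing are comparable in a certain order of \emph{priority}, shows that a wing has at most one strongly minimal point. The proof of that theorem in \cite{rempe} is itself a delicate separation argument, and uses the identification of principal points with radial cluster values.

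We need none of these steps. Instead we prove the following directly.

\begin{thm}[Continua that meet the same wing]\label{thm:wing}
Let $U$, $K$ and $p$ be as above, and let $L,L'\subset K$ be continua. If the interiors of $L$ and $L'$ relative to $K$ both meet the same wing of $p$, then $L\cap L'\neq\emptyset$.
\end{thm}

The idea is that each of $L$ and $L'$ contains landing points of external rays whose angles approach $p$ strictly from the given side (Lemma \ref{lem:landing}). Four of these rays therefore land alternately in $L$ and $L'$, and this forces the two continua to meet (Lemma \ref{lem:alternate}).

Neither lemma is new in itself. Lemma \ref{lem:landing} is a form of the fact that the one-sided cluster sets of a conformal map agree with its one-sided radial cluster sets; see N\"akki \cite{nakki}. We prove it by the classical length--area method. Lemma \ref{lem:alternate} expresses the ``unlinking'' of angles that is familiar in polynomial dynamics, where rays are a standard tool for studying local connectivity at a point (see e.g.\ \cite{blokhoversteegen,schleicher}). Its proof uses Janiszewski's theorem much as in \cite[Chapter 2]{pommerenke} and \cite[Section 2]{rempe}. Our contribution is the observation that these two facts, each with a proof of one paragraph, already give Torhorst's theorem.

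\subsection*{Basic notation}
The symbols $\C$, $\Ch$ and $\D$ stand for the plane, the Riemann sphere and the open unit disk. A \emph{continuum} is a nonempty compact connected set.

\subsection*{Organization of the article}
Section \ref{sec:lc} proves the lemma on alternating rays, and Section \ref{sec:primeends} recalls the definitions of impressions and wings. Section \ref{sec:wings} contains the length--area estimate and the proofs of both theorems. The Appendix, which is not used elsewhere, gives a condensed proof of the characterization of local connectivity from \cite{rempe}.

\section{Local connectivity and external rays}\label{sec:lc}

After a M\"obius transformation, we may suppose throughout that $\infty\in U$. We fix a conformal isomorphism $\phi:\D\to U$ with $\phi(0)=\infty$.

As in \cite{rempe}, $K$ is \emph{locally connected at $z$} if $z$ has arbitrarily small connected neighborhoods in $K$. These need not be open, so this is the property also known as being \emph{connected im kleinen}. Passing to closures, we may take the neighborhoods to be continua.

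\subsection*{Separation and landing rays}
A compact set $A\subset\Ch$ \emph{separates} two points of $\Ch\setminus A$ if they lie in different components of $\Ch\setminus A$. We use \emph{Janiszewski's theorem} \cite[p.~110]{newman}: if $A,B\subset\Ch$ are compact, $A\cap B$ is connected, and neither $A$ nor $B$ separates the points $u,v\notin A\cup B$, then $A\cup B$ does not separate them.

The \emph{external ray} at angle $\theta$ is
\[ R_\theta:=\{\phi(re^{i\theta}):0\leq r<1\}. \]
It \emph{lands} if $\phi(re^{i\theta})$ has a limit as $r\to1$. This limit belongs to $K$, because $\phi$ is a homeomorphism onto $U$.

\begin{lem}[Alternating rays]\label{lem:alternate}
Let $L,L'\subset K$ be continua, and let $0<\theta_1<\theta_2<\theta_3<\theta_4<2\pi$. If $R_{\theta_1}$ and $R_{\theta_3}$ land in $L$, while $R_{\theta_2}$ and $R_{\theta_4}$ land in $L'$, then $L\cap L'\neq\emptyset$.
\end{lem}

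\begin{proof}
Suppose that $L\cap L'=\emptyset$, and set
\[ A:=L\cup R_{\theta_1}\cup R_{\theta_3},\qquad u:=\phi(e^{i\theta_2}/2),\qquad v:=\phi(e^{i\theta_4}/2). \]
Then $A$ is compact, and $A\cap K=L$ is connected. The set $K$ does not separate $u$ and $v$, since $U$ is connected. Neither does $A$, since $L'$, together with the tails of $R_{\theta_2}$ and $R_{\theta_4}$ that start at $u$ and $v$, forms a connected set disjoint from $A$. By Janiszewski's theorem, $u$ and $v$ lie in the same component of
\[ \Ch\setminus(A\cup K)=U\setminus(R_{\theta_1}\cup R_{\theta_3}). \]
This is false: the radii at angles $\theta_1$ and $\theta_3$ cut $\D$ into two sectors, of which one contains $\phi^{-1}(u)$ and the other $\phi^{-1}(v)$.
\end{proof}

\section{Prime ends}\label{sec:primeends}

We recall the standard definitions; see \cite[Chapter 17]{milnor} or \cite[Chapter 2]{pommerenke}. A \emph{crosscut} is a closed arc that lies in $U$ except for its two endpoints, which lie in $K$. It divides $U$ into two components. A prime end $p$ is represented by a sequence of disjoint crosscuts $C_n\subset\C$ with diameters tending to zero, such that the components $U_n$ of $U\setminus C_n$ not containing $\infty$ form a decreasing sequence. A sequence in $U$ converges to $p$ if it is eventually in each $U_n$, and the \emph{impression} of $p$ is $I(p):=\bigcap_n\overline{U_n}$.

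Carath\'eodory's prime end theorem says that $\phi$ extends to a homeomorphism from $\overline{\D}$ onto the union of $U$ and its prime ends. We may thus regard $p$ as a point of $\partial\D$, and then
\[ I(p)=\{z\in\C:\ \phi(\zeta_n)\to z\text{ for some sequence $\zeta_n\to p$ in $\D$}\}. \]
This description is all that the proof of Theorem \ref{thm:main} takes from the theory.

The \emph{left wing} $I^+(p)$ consists of those $z$ for which the sequence can be chosen with $\im(\zeta_n/p)\geq0$. The \emph{right wing} $I^-(p)$ is defined by $\im(\zeta_n/p)\leq0$. (Joining consecutive $\zeta_n$ by segments shows that this agrees with the definition by curves in \cite{rempe}.) Passing to subsequences, we see that
\[ I(p)=I^+(p)\cup I^-(p). \]

\begin{example}
The well-known \emph{double comb} shows that Theorem \ref{thm:main} is sharp. Remove from the rectangle $\{x+iy:|x|<1,\ 0<y<1\}$ the slits $\{x+i/n:|x|\geq1/n\}$, for $n\geq2$. The gaps between opposite slits define a prime end with impression $[-1,1]$, and the complement of this domain is locally connected at $-1$ and at $1$.
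\end{example}

\section{The wings of a prime end}\label{sec:wings}

Precomposing $\phi$ with a rotation, we assume that $p=1$. Complex conjugation of both $U$ and $\D$ interchanges the two wings, so it is enough to treat the left one.

\begin{lem}[Rays landing near a point of a wing]\label{lem:landing}
Let $z\in I^+(p)$. Then there are angles $\theta_n>0$ with $\theta_n\to0$ such that the rays $R_{\theta_n}$ land, and their landing points converge to $z$.
\end{lem}

\begin{proof}
By the definition of $I^+(p)$, there are $a_n\geq0$ and $b_n>0$, both tending to zero, such that $\phi(e^{i(a_n+ib_n)})\to z$. On the rectangle $Q:=\{x+iy:|x|<2,\ 0<y<2\}$, consider the holomorphic functions
\[ f_n(w):=\phi\bigl(e^{i(a_n+b_nw)}\bigr),\qquad\text{so that}\qquad f_n(i)\to z. \]
For large $n$, the map $f_n$ is injective, and its image lies in $\phi(\{e^{-2b_n}<|\zeta|<1\})$. The sets $\phi(\{r<|\zeta|<1\})$, $0<r<1$, are bounded and decrease to the empty set as $r\to1$, so their areas tend to zero. Hence
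\[ \eps_n^2:=\iint_Q|f_n'|^2\,dx\,dy=\operatorname{area}f_n(Q)\longrightarrow0. \]
Each point of the segment $[i,1+i]$ is the center of an open disk of radius $1$ in $Q$, so the mean value inequality gives $|f_n'|\leq\eps_n$ on this segment. By the Cauchy--Schwarz inequality and Fubini's theorem, there is also some $x_n\in(0,1)$ with
\[ \left(\int_0^1|f_n'(x_n+iy)|\,dy\right)^2\leq\int_0^1|f_n'(x_n+iy)|^2\,dy\leq\eps_n^2. \]
So the path that runs horizontally from $i$ to $x_n+i$, and then vertically down towards $x_n$, is mapped by $f_n$ to a curve of length at most $2\eps_n$. The vertical part is mapped to a tail of the ray at angle $\theta_n:=a_n+b_nx_n$. This ray therefore lands within distance $2\eps_n$ of $f_n(i)$. Finally, $0<\theta_n<a_n+b_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wing}]
Apply Lemma \ref{lem:landing} to a point of $I^+(p)$ in the relative interior of $L$. As landing points belong to $K$, there are arbitrarily small positive angles whose rays land in $L$. The same holds for $L'$. We can thus choose successively $2\pi>\theta_4>\theta_3>\theta_2>\theta_1>0$ as in Lemma \ref{lem:alternate}, and conclude that $L\cap L'\neq\emptyset$.
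\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Two distinct points at which $K$ is locally connected have disjoint neighborhoods in $K$ that are continua. By Theorem \ref{thm:wing}, they cannot lie in the same wing. Since $I(p)$ is the union of two wings, this proves the theorem and the remark that follows it.
\end{proof}

The fact recalled at the start of the Introduction is an immediate consequence.

\begin{cor}[Trivial impressions]
If $K$ is locally connected at every point of $I(p)$, then $I(p)$ is a single point.
\end{cor}

\begin{proof}
Each wing has at most one point, and any accumulation point of $\phi(rp)$ as $r\to1$ lies in both wings.
\end{proof}

\section*{Appendix: Strong minimality}

The proof of Theorem \ref{thm:main} is complete. Since it bypasses the other theorem of \cite{rempe}, we record that this too can be proved briefly. The ideas here are those of \cite{rempe}, where the ``only if'' argument is also credited to Sarason. We merely dispense with the intermediate results and with boundary bumping.

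A point $z_0\in I(p)$ is \emph{strongly minimal} in $p$ if every sequence in $U$ that converges to $p$ without accumulating at $z_0$ lies on a curve $\Gamma:[0,\infty)\to U$ with the same two properties.

\begin{thmA}[Characterization of local connectivity \cite{rempe}]
The set $K$ is locally connected at $z_0\in\partial U$ if and only if $z_0$ is strongly minimal in each prime end $p$ with $z_0\in I(p)$.
\end{thmA}

\begin{proof}
Write $B_r$ for the closed disk of radius $r$ about $z_0$.

Suppose that $K$ is locally connected at $z_0$, and that $w_j\to p$ does not accumulate at $z_0$. Choose $\delta>0$ such that no $w_j$ lies in $B_\delta$. Then choose a continuum $L$ and $\eps\in(0,\delta/2)$ with $K\cap B_{2\eps}\subset L\subset K\cap B_\delta$. Represent $p$ by crosscuts $C_n$, $n\geq1$, of diameter less than $\eps$, and put $C_0:=\emptyset$ and $U_0:=U$. Let $L_n:=L\cup C_n$ if $C_n$ meets $B_\eps$, and $L_n:=L$ otherwise. In both cases $L_n$ is a continuum in $B_\delta\setminus U_n$.

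From any point of $B_\eps\setminus U_n$, move radially towards $z_0$ until first meeting $K\cup C_n$. This path stays outside $U_n$, because $\partial U_n\subset K\cup C_n$, and it ends in $L_n$. So $(L_n\cup B_\eps)\setminus U_n$ is connected. By Janiszewski's theorem for $L_n\cup B_\eps$ and $\Ch\setminus U_n$, any two points of $U_n\setminus B_\delta$ can be joined in $U_n\setminus B_\eps$. Join $w_j$ to $w_{j+1}$ in this way, using the largest $n\leq j$ for which both lie in $U_n$. The resulting curve converges to $p$ and avoids $B_\eps$.

Now suppose that $K$ is not locally connected at $z_0$. For some $\delta>0$, the component of $z_0$ in $A:=K\cap B_\delta$ is not a neighborhood of $z_0$ in $K$. So for each $j\geq1$ we can split $A$ into disjoint compact sets $A_0\ni z_0$ and $A_1$, where $A_1$ contains a point $z\in B_{\delta/j}$. The segment $[z_0,z]$ contains a crosscut $S$ from $A_0$ to $A_1$. Let $V$ be the component of $U\setminus S$ that omits $\infty$. By Janiszewski's theorem, used for $A_0$ and $S$ and then for $A_0\cup S$ and $A_1$, the set $A\cup S$ does not separate $V$ from $\infty$. Hence $V\not\subset B_\delta$, as otherwise $\partial V\subset A\cup S$. Pick $w_j\in V\setminus B_\delta$. Every curve in $U$ from $\infty$ to $w_j$ meets $S\subset B_{\delta/j}$.

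It follows that $(w_j)$ has no accumulation point in $U$, so a subsequence converges to a prime end $p$. Every curve $\Gamma:[0,\infty)\to U$ through $\infty$ and this subsequence accumulates at $z_0$. Some such curve converges to $p$ (join the preimages under $\phi$ by segments). Thus $z_0\in I(p)$, and $z_0$ is not strongly minimal in $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blokhoversteegen}
A.~Blokh and L.~Oversteegen, \emph{The Julia sets of basic uniCremer polynomials of arbitrary degree}, arXiv:0809.1071.

\bibitem{caratheodory}
C.~Carath\'eodory, \emph{\"Uber die Begrenzung einfach zusammenh\"angender Gebiete}, Math. Ann. \textbf{73} (1913), 323--370.

\bibitem{milnor}
J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Princeton University Press, 2006.

\bibitem{nakki}
R.~N\"akki, \emph{Conformal cluster sets and boundary cluster sets coincide}, Pacific J. Math. \textbf{141} (1990), no.~2.

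\bibitem{newman}
M.~H.~A. Newman, \emph{Elements of the topology of plane sets of points}, second ed., Cambridge University Press, 1951.

\bibitem{pommerenke}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{rempe}
L.~Rempe, \emph{On prime ends and local connectivity}, Bull. London Math. Soc. \textbf{40} (2008), 817--826; version with historical comments at arXiv:math/0309022.

\bibitem{sarason}
D.~Sarason, \emph{On prime ends and local connectivity}, unpublished manuscript; abstract in Notices Amer. Math. Soc. \textbf{16} (1969), 701.

\bibitem{schleicher}
D.~Schleicher, \emph{On fibers and local connectivity of compact sets in $\C$}, arXiv:math/9902154.

\bibitem{torhorst}
M.~Torhorst, \emph{\"Uber den Rand der einfach zusammenh\"angenden ebenen Gebiete}, Math. Z. \textbf{9} (1921), 44--65.

\bibitem{ursellyoung}
H.~D. Ursell and L.~C. Young, \emph{Remarks on the theory of prime ends}, Mem. Amer. Math. Soc. \textbf{3} (1951).

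\end{thebibliography}

\end{document}
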